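\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FN}{F_N}
\newcommand{\Out}{\mathrm{Out}(F_N)}
\newcommand{\cvb}{\overline{\mathrm{cv}}_N}
\newcommand{\CV}{\mathrm{CV}_N}
\newcommand{\CVb}{\overline{\mathrm{CV}}_N}
\newcommand{\Curr}{\mathrm{Curr}_N}
\newcommand{\PC}{\mathbb P\mathrm{Curr}_N}
\newcommand{\Mt}{\mathcal M^{\mathrm{tr}}}
\newcommand{\Mc}{\mathcal M^{\mathrm{cu}}}
\newcommand{\T}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ssm}{\smallsetminus}

\title{Factor theorems for trees and currents on a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

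\begin{document}
\maketitle

\begin{abstract}
We show that in rank $N\geq 3$ the horofunction compactification of Outer
space is the smallest equivariant Hausdorff quotient of the Culler--Morgan
compactification that has no global fixed point. For projective currents the
same role is played by the quotient by translation equivalence. These
analogues of Dani's factor theorem hold for every infinite normal subgroup of
$\Out$. We deduce that the minimal sets of trees and of currents have no
non-trivial common quotient.
\end{abstract}

\section{Introduction}

Let $\FN$ be the free group of rank $N\geq 3$. The dynamics of $\Out$ is
usually studied on one of two compact spaces. The first is the Culler--Morgan
compactification $\CVb$ of Outer space, whose points are projective classes of
very small actions on $\R$-trees. The second is the space $\PC$ of projective
geodesic currents. Each contains a unique minimal non-empty closed invariant
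set, by theorems of Guirardel \cite{Gui} and of Kapovich--Lustig \cite{KL07}
respectively. We denote these sets by $\Mt\subseteq\CVb$ and
$\Mc\subseteq\PC$. This paper addresses the question of which points of the
two spaces can be identified in an equivariant Hausdorff quotient.

Trees and currents are in duality under a length pairing, and the pairing
supplies one quotient on each side. Two trees are \emph{primitive-equivalent}
if their length functions are proportional on the primitive elements of $\FN$.
Horbez described this relation \cite{Hor1} and proved that the quotient of
$\CVb$ by it is the horofunction compactification of the Lipschitz metric
\cite{Hor2}. Dually, call two currents \emph{translation-equivalent} if their
word lengths, regarded as functions of the basis of $\FN$, are proportional.
This is the projective form, for currents, of the relation on conjugacy
classes studied by Kapovich, Levitt, Schupp and Shpilrain \cite{KLSS}. Both
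relations are non-trivial already on the minimal sets (Remark \ref{R.Sharp}).
We prove that any further identification crushes the minimal set to a point.

\begin{thm}\label{T.Main}
Let $N\geq 3$, and let $\Gamma\leq\Out$ contain an infinite normal subgroup of
$\Out$.
\begin{enumerate}
\item[(i)] A closed $\Gamma$-invariant equivalence relation on $\CVb$ either
is contained in primitive equivalence or has a class containing $\Mt$.
\item[(ii)] A closed $\Gamma$-invariant equivalence relation on $\PC$ either
is contained in translation equivalence or has a class containing $\Mc$.
\end{enumerate}
\end{thm}

For example, $\Gamma$ may be any subgroup of finite index, or the kernel of
$\Out\to\mathrm{GL}_N(\Z)$. By (i), every equivariant Hausdorff quotient of
$\CVb$ without a $\Gamma$-fixed point maps onto the horofunction
compactification. We do not attempt to list the relations that are contained
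in primitive or translation equivalence.

The model for Theorem \ref{T.Main} is Dani's factor theorem \cite{Dani}: for
an irreducible lattice in a semisimple Lie group of higher rank, every
equivariant Hausdorff quotient of the flag manifold is a partial flag
manifold. In particular, for $n\geq 3$ the actions of $\mathrm{SL}_n(\Z)$ on
projective space and on its dual have no quotients except themselves and a
point. To our knowledge no statement of this kind was known for $\Out$, even
when $\Gamma$ is the whole group.

The closest earlier result is the incompatibility theorem of Kapovich and
Lustig \cite[Theorems A and D]{KL07}. They showed that there is no continuous
$\Out$-equivariant map $\partial\CV\to\PC$ when $N\geq 5$, and none
$\Mc\to\partial\CV$ when $N\geq 3$. Their first statement leaves out the ranks
$3$ and $4$, and neither excludes the possibility that the two minimal sets
agree after some collapsing. Theorem \ref{T.Main} lets us settle both points.

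\begin{thm}\label{T.Common}
Let $N$ and $\Gamma$ be as in Theorem \ref{T.Main}. Let $X\subseteq\CVb$ and
$X'\subseteq\PC$ be closed and $\Gamma$-invariant, and let $f:X\to Y$ and
$f':X'\to Y$ be continuous equivariant maps to a Hausdorff $\Gamma$-space. If
$f(X)$ meets $f'(X')$, then $\Mt\subseteq X$, $\Mc\subseteq X'$, and
$f(\Mt)=f'(\Mc)$ is a single point.
\end{thm}

Section 2 fixes notation for trees, currents and bases. The proof of Theorem
\ref{T.Main} then has four steps. In Section 3 we compute the limits of a
two-parameter family of Dehn twists; these limits are linear maps of rank two.
In Section 4 we show that any two inequivalent trees or currents are kept
apart by one of these maps. A normal subgroup need not contain a Dehn twist,
so we use the twists to conjugate an element of $\Gamma$. The difficulty is to
choose that element so that the limit still has rank two, and this is done in
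Section 5 by a parity argument (Proposition \ref{P.Parity}). In Section 6 we
vary the ratio of the twisting parameters. This slides a pair of identified
points along a segment and forces the whole segment, and then the minimal set,
into one class.

The limits of powers of Dehn twists were found by Cohen and Lustig for trees
\cite{CL} and by Kapovich and Lustig for currents \cite{KL07}. Section 3 gives
a two-parameter version of their computations with a uniform error term. The
idea of matching the tree of a twist with the current of its twistor, which we
use for Theorem \ref{T.Common}, is from \cite{KL07}. The main outside input is
the continuity of the length pairing \cite{KL09}.

\section{Background}

We assume $N\geq 3$ throughout. We do not distinguish an automorphism from its
outer class when only conjugacy classes are involved. Two vectors in $\R^2$
are \emph{parallel} if they are linearly dependent, and \emph{independent}
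otherwise.

\subsection{Trees}

We identify a minimal $\FN$-tree $T$ with its translation length function
$l_T\in\R^{\FN}$. Let $\cvb$ be the set of non-zero limits of length functions
of free simplicial trees. Its projectivization $\CVb$ is compact, and it
contains Outer space $\CV$, on which $\Out$ acts with finite stabilizers
\cite{CM,CV}. We write $l_{T\phi}(g)=l_T(\phi(g))$; when a left action is
needed, $\phi$ sends $T$ to $T\phi^{-1}$. Sums of trees are sums of length
functions, and square brackets denote projective classes.

By a theorem of White, a point of $\CV$ is determined by its projective length
function on primitive elements; see \cite[Proposition 3.15]{FM} and
\cite[Theorem 2.9]{Hor1}.

\subsection{Bases and Splittings}

A \emph{partial basis} is a subset of a basis. By Nielsen's theorem, any two
bases are joined by a sequence of \emph{Nielsen moves}, each of which replaces
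one basis element $a$ by $a^{-1}$, or by $ab$ for another basis element $b$.

Let $B$ be a basis and let $x\in B$. The \emph{cyclic word} of $g\in\FN$ is
its cyclic reduction in $B$, read cyclically. Write $|g|_B$ for its length and
$|g|_x$ for the number of its letters equal to $x^{\pm1}$. An
\emph{$x$-syllable} is a maximal non-trivial power of $x$ in the cyclic word.
We use three kinds of trees in $\cvb$, all with edges of length one:
\begin{itemize}
\item the Cayley tree $T_B$, with length function $|g|_B$;
\item the tree $E_x=E_x^B$ of the free HNN extension with vertex group
$\la B\ssm\{x\}\ra$, with length function $|g|_x$;
\item the tree $Z_x=Z_x^B$ of the free product $\la x\ra*\la B\ssm\{x\}\ra$.
The length of $g$ in $Z_x$ is zero if $g$ is conjugate into $\la x\ra$, and is
otherwise twice the number of $x$-syllables.
\end{itemize}
Thus $T_B=\sum_{x\in B}E_x$. We define $\Mt$ to be the closure of the set of
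all $[E_x^B]$. Remark \ref{R.Minimal} confirms that this is Guirardel's
minimal set.

Put $W(B)=B\cup\{xy^{\pm1}\mid x,y\in B,\ x\neq y\}$, a set of primitive
elements. By Serre's lemma \cite{Serre,CM}, every $T\in\cvb$ gives positive
length to some element of $W(B)$. In particular primitive equivalence is a
closed relation on $\CVb$.

\begin{lemma}\label{L.Spread}
Let $\mathcal G$ be a non-empty set of two-element partial bases. Suppose that
$\{x,z\}\in\mathcal G$ whenever $\{x,y\}\in\mathcal G$ and $\{x,y,z\}$ is a
three-element partial basis. Then $\mathcal G$ contains every two-element
partial basis.
\end{lemma}

\begin{proof}
If one pair in a basis lies in $\mathcal G$, then all of its pairs do, by
exchanging one element at a time. Bases that differ by a Nielsen move share
$N-1\geq 2$ elements.
\end{proof}

\subsection{Currents}

A \emph{current} is a Radon measure on the space of pairs of distinct points
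of $\partial\FN$ that is invariant under $\FN$ and under the flip. The
following facts are in \cite{Kap} and \cite[Section 2]{KL07}. The group $\Out$
acts on the cone $\Curr$ of currents by continuous linear maps. Each $g\neq1$
has a counting current $\eta_g$, we have $\phi\eta_g=\eta_{\phi(g)}$, and the
positive multiples of counting currents are dense. The set $\Mc$ is the
closure of $\{[\eta_g]\mid g\text{ primitive}\}$.

Given a basis $B$, each non-trivial reduced word $u$ has a \emph{weight}
$(u;\mu)$, which is the $\mu$-measure of the set of lines in $T_B$ through a
segment labelled $u$. For $\mu=\eta_g$ it is the number of occurrences of
$u^{\pm1}$ in the cyclic word of $g$. Currents converge exactly when all their
weights do. For instance, if $\{x,y\}$ is a partial basis, then
\begin{equation}\label{E.Power}
\tfrac1{|n|}\,\eta_{xy^n}\to\eta_y\qquad\text{as }n\to\pm\infty.
\end{equation}

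\begin{prop}[{\cite[Theorem A]{KL09}}]\label{P.Pairing}
There is a continuous pairing
$\la\cdot,\cdot\ra:\cvb\times\Curr\to\R_{\geq0}$, homogeneous in the tree and
linear in the current, such that $\la T,\eta_g\ra=l_T(g)$ and
$\la T\phi,\mu\ra=\la T,\phi\mu\ra$.
\end{prop}

By density, a linear identity or inequality among lengths and weights that
holds for all counting currents holds for all currents. We write
$|\mu|_B=\la T_B,\mu\ra$. This is positive for $\mu\neq0$, and the sets
$\{\mu\mid|\mu|_B\leq K\}$ are compact. The classes $[\mu]$ and $[\nu]$ are
translation-equivalent when $|\mu|_B/|\nu|_B$ does not depend on $B$; this too
is a closed relation.

\section{Limits of Dehn Twists}

A \emph{frame} $\ff=(B;a,b,c)$ is a basis $B$ together with three distinct
elements $a,b,c\in B$. We call $a$ and $b$ its \emph{twistors}. For
$p,q\in\Z$, let $D_{p,q}$ be the automorphism that fixes $B\ssm\{c\}$ and
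sends
$$c\mapsto a^pcb^q.$$
Its inverse is $D_{-p,-q}$.

If $n=|g|_c>0$, write the cyclic word of $g$ as
$c^{\epsilon_1}w_1\cdots c^{\epsilon_n}w_n$, where $\epsilon_i=\pm1$ and the
possibly empty words $w_i$ do not involve $c$. Call $w_i$ a \emph{gap} of type
$(\epsilon_i,\epsilon_{i+1})$. Gaps of types $(-,+)$ and $(+,-)$ are
non-trivial, and there are equally many of each. Define
\begin{align*}
l_P(g)&=n-2\,\#\{\text{gaps of type $(-,+)$ that lie in }\la a\ra\},\\
l_Q(g)&=n-2\,\#\{\text{gaps of type $(+,-)$ that lie in }\la b\ra\},
\end{align*}
and set $l_P(g)=l_Q(g)=0$ if $n=0$. We write $P_\ff$ and $Q_\ff$ when the
frame varies. Note that $P_{\phi^{-1}\ff}=P_\ff\phi$, and likewise for $Q$.

\begin{lemma}\label{L.Count}
Let $g\in\FN$ and $g'=D_{p,q}(g)$. Then
$$\bigl||g'|_a-|p|\,l_P(g)\bigr|\leq|g|_B,\qquad
\bigl||g'|_b-|q|\,l_Q(g)\bigr|\leq|g|_B,$$
and $|g'|_x\leq|g|_B$ for $x\in B\ssm\{a,b\}$. The cyclic word of $g'$ has at
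most $3|g|_B$ syllables.
\end{lemma}

\begin{proof}
This is clear if $|g|_c=0$. Otherwise the twist replaces a gap $w$ of type
$(+,+)$, $(-,-)$, $(-,+)$ or $(+,-)$ by
$$b^qwa^p,\qquad a^{-p}wb^{-q},\qquad a^{-p}wa^p,\qquad b^qwb^{-q},$$
respectively. The last two are non-trivial, so no letter $c^{\pm1}$ cancels.
Up to an error bounded by the length of $w$, the number of letters $a^{\pm1}$
in the new gap is $|p|$ for the first two types and $0$ for the fourth. For
the third type it is $0$ if $w\in\la a\ra$ and $2|p|$ if not. Summing gives
the estimate for $a$, and the one for $b$ is symmetric. No other letters are
created, and $g'$ is conjugate to a product of at most $3|g|_B$ powers of
letters.
\end{proof}

For $s,t\geq0$ not both zero, the lemma gives
$\frac1kT_BD_{\lfloor sk\rfloor,\lfloor tk\rfloor}\to sP+tQ$. Hence $sP+tQ$
belongs to $\cvb$.

\begin{prop}\label{P.Limit}
Suppose that $\mu_k\to\mu$ in $\Curr$, that $|p_k|/k\to s$ and that
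$|q_k|/k\to t$. Then
$$\tfrac1kD_{p_k,q_k}\mu_k\to s\la P,\mu\ra\,\eta_a+t\la Q,\mu\ra\,\eta_b.$$
\end{prop}

\begin{proof}
The inequalities of Lemma \ref{L.Count} extend to currents. The syllable bound
takes the form $(u;D_{p,q}\nu)\leq3|\nu|_B$ for every word
$u=x^{\pm1}y^{\pm1}$ with $x\neq y$ in $B$. So the currents
$\frac1kD_{p_k,q_k}\mu_k$ stay in a compact set, and any accumulation point
$\lambda$ gives weight zero to all such words $u$. Therefore $\lambda$ is
carried by the axes of conjugates of letters, that is,
$\lambda=\sum_{x\in B}\la E_x,\lambda\ra\eta_x$. By the remaining
inequalities, the coefficient is $s\la P,\mu\ra$ for $x=a$, it is
$t\la Q,\mu\ra$ for $x=b$, and it is zero otherwise.
\end{proof}

The trees $P$ and $Q$ can be moved a long way without changing the twistors.
For a partial basis $\{a,b\}$, let $\T(a,b)$ be the closure in
$\cvb\times\cvb$ of the set of pairs $(P_\ff,Q_\ff)$, where $\ff$ runs over
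the frames whose first twistor is conjugate to $a$ and whose second twistor is
conjugate to $b$. This set is invariant under every automorphism that
preserves the conjugacy classes of $a$ and of $b$.

\begin{lemma}\label{L.Frames}
Let $(B;a,b,c)$ be a frame.
\begin{enumerate}
\item[(i)] There are frames $\ff_m$ with twistors $a,b$ such that
$P_{\ff_m}\to E_c$ and $Q_{\ff_m}=Q$.
\item[(ii)] For every integer $r\geq1$, the set $\T(a,b)$ contains the pairs
$$\bigl(E_c+rZ_b,\ E_c+(r-1)Z_b\bigr)\quad\text{and}\quad
\bigl(E_c+(r-1)Z_a,\ E_c+rZ_a\bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_m$ send $c$ to $b^mc$ and fix the other letters. It leaves gaps of
type $(+,-)$ unchanged, and it replaces a gap $w$ of type $(-,+)$ by
$b^{-m}wb^m$. The latter is not in $\la a\ra$ once $m$ exceeds the length of
$w$. Hence $P\sigma_m\to E_c$ and $Q\sigma_m=Q$. This proves (i) and shows
that $(E_c,Q)\in\T(a,b)$.

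Let $\tau_m$ send $b$ to $a^mc^rbc^{-r}a^{-m}$ and fix the other letters. Then
$(E_c\tau_m,Q\tau_m)\in\T(a,b)$. We claim that for $m>|g|_B$,
$$|\tau_m(g)|_c=|g|_c+r\,l_{Z_b}(g),\qquad
l_Q(\tau_m(g))=|g|_c+(r-1)\,l_{Z_b}(g).$$
If the cyclic word of $g$ is a power of $b$ or does not involve $b$, then it
is unchanged and the claim is clear. Otherwise write it as
$b^{j_1}w_1\cdots b^{j_n}w_n$, with $j_i\neq0$ and with non-trivial words
$w_i$ not involving $b$. Then $l_{Z_b}(g)=2n$, and $\tau_m(g)$ is conjugate to
$$\prod_{i=1}^n b^{j_i}\,c^{-r}\,(a^{-m}w_ia^m)\,c^r.$$
The reduced form of $a^{-m}w_ia^m$ begins and ends with $a^{\pm1}$ and has as
many letters $c^{\pm1}$ as $w_i$. So there is no further cancellation, and
$|\tau_m(g)|_c=|g|_c+2rn$. The gaps of type $(+,-)$ in $\la b\ra$ are exactly
the $n$ syllables $b^{j_i}$. This proves the claim, and letting $m\to\infty$
gives the first pair in (ii).

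Replacing $(a,b,c)$ by $(b,a,c^{-1})$ interchanges $P$ and $Q$. So $\T(b,a)$
is $\T(a,b)$ with its coordinates interchanged, which gives the second pair.
\end{proof}

\section{Separating Trees and Separating Currents}

Say that a partial basis $\{a,b\}$ \emph{separates} the trees $T$ and $T'$ if
the vectors $(l_T(a),l_T(b))$ and $(l_{T'}(a),l_{T'}(b))$ are independent. Say
that a frame \emph{separates} the currents $\mu$ and $\nu$ if
$(\la P,\mu\ra,\la Q,\mu\ra)$ and $(\la P,\nu\ra,\la Q,\nu\ra)$ are
independent. We show that inequivalent points can always be separated. Some
care is needed because lengths can vanish.

\begin{prop}\label{P.SepTrees}
If $T,T'\in\cvb$ are not primitive-equivalent, then some partial basis
$\{a,b\}$ separates them.
\end{prop}

\begin{proof}
Put $v(g)=(l_T(g),l_{T'}(g))$, and suppose that $v(x)$ and $v(y)$ are parallel
for every partial basis $\{x,y\}$.

We first show that $v(w)$ and $v(w')$ are parallel whenever $w,w'$ are
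primitive elements of a free factor $A$ with $\FN=A*\la c\ra$. We may assume
$v(w)\neq0$. By \eqref{E.Power} and Proposition \ref{P.Pairing},
$v(cw^n)\neq0$ for large $n$. Both $\{w,cw^n\}$ and $\{w',cw^n\}$ are partial
bases, so $v(w)$ and $v(w')$ are multiples of $v(cw^n)$.

Now let $B'$ be equal to $B$ or obtained from it by a Nielsen move, and let
$w\in W(B)$ and $w'\in W(B')$. We claim that $v(w)$ and $v(w')$ are parallel.
After conjugating and inverting, either $w'\in W(B)$, or $w'=aby^{\pm1}$ with
$a,b,y\in B$ distinct, or $w'=ab^2$. If some letter of $B$ occurs in neither
$w$ nor $w'$, the previous paragraph applies. Otherwise the two words together
involve at least three letters, and there is a letter that occurs exactly once
in one of them and not at all in the other. Indeed, if $w'\neq ab^2$ take a
letter of $w'$ that is missing from $w$, and if $w'=ab^2$ take a letter of $w$
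other than $a$ and $b$. The other word is primitive in the factor generated by
the remaining letters. So $\{w,w'\}$ is a partial basis, and the claim follows.

By Serre's lemma, $v$ does not vanish identically on $W(B)$. The claim now
shows that $v(W(B))$ spans a line, and that this line is unchanged by Nielsen
moves. Every primitive element belongs to some $W(B)$. Hence $T$ and $T'$ are
primitive-equivalent.
\end{proof}

\begin{prop}\label{P.SepCurr}
If the non-zero currents $\mu,\nu$ are not translation-equivalent, then some
frame separates them.
\end{prop}

\begin{proof}
Put $v(S)=(\la S,\mu\ra,\la S,\nu\ra)$, and suppose that no frame separates
$\mu$ and $\nu$. By continuity and Lemma \ref{L.Frames}(ii), $v(Z_b^B)$ and
$v(E_c^B)$ are parallel for every basis $B$ and all distinct $b,c\in B$.

We claim that $v(E_c^B)$ and $v(E_d^B)$ are parallel for all distinct
$c,d\in B$. Assume $v(E_c^B)\neq0$, choose a third letter $b$, and form $B'$
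from $B$ by replacing $c$ with $c'=cb^{-1}$. Then $E_{c'}^{B'}=E_c^B$ and
$E_d^{B'}=E_d^B$. Moreover
\begin{equation}\label{E.Ineq}
|g|_c\leq l_{Z_b^B}(g)+l_{Z_b^{B'}}(g)\qquad\text{for all }g\in\FN.
\end{equation}
To see this, note that the letters $c$ followed by $b^{\pm1}$ and the letters
$c^{-1}$ preceded by $b^{\pm1}$ number at most $l_{Z_b^B}(g)$ in total. Every
other letter $c^{\pm1}$ produces a $b$-syllable of its own under the
substitution $c=c'b$. By \eqref{E.Ineq}, one of $v(Z_b^B)$ and $v(Z_b^{B'})$
is non-zero. Both $v(E_c^B)$ and $v(E_d^B)$ are multiples of it, which proves
the claim.

So all the vectors $v(E_x^B)$ lie on the line spanned by their sum
$v(T_B)\neq0$. Inverting a letter changes none of the trees $E_x$, and
replacing $a$ by $ab$ changes only $E_b$. Thus the line is preserved by this
move unless $v(E_x^B)=0$ for all $x\neq b$. In that case $\mu$ and $\nu$ are
both multiples of $\eta_b$. In either case the line spanned by $v(T_B)$ does
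not depend on $B$, so $\mu$ and $\nu$ are translation-equivalent.
\end{proof}

\section{Normal Subgroups}

In this section $\Gamma$ is an infinite normal subgroup of $\Out$.

\begin{lemma}\label{L.Move}
Let $x,y$ be distinct elements of a basis $B$. There is $\gamma\in\Gamma$ with
$|\gamma(x)|_y>0$ and $|\gamma^{-1}(x)|_y>0$.
\end{lemma}

\begin{proof}
Suppose that every element of $\Gamma$ sends $x$ to a conjugate of $x^{\pm1}$.
By normality the same holds for every primitive element. Then $\Gamma$ fixes
$[T_B]$ by White's theorem, which is impossible since $\Gamma$ is infinite. So
there is $\delta\in\Gamma$ such that the cyclic word of $\delta(x)$, and hence
also that of $\delta^{-1}(x)$, is not a power of $x$.

Choose $n$ greater than the lengths of these two words. Let
$z_1,\dots,z_{N-2}$ be the letters other than $x$ and $y$. Let $\theta$ fix
$x$ and $y$ and send $z_i$ to $z_iy^{in}$. If $w$ is either of the two words,
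then $|\theta(w)|_y>0$. This is clear if $w$ involves only $x$ and $y$.
Otherwise we may assume, after inverting $w$, that some $z_i$ occurs in it.
The automorphism $\theta$ changes only the powers of $y$ that lie between
consecutive letters other than $y^{\pm1}$. The exponent $j$ that follows $z_i$
becomes $j+(i-i')n$ if the next such letter is $z_{i'}^{-1}$, and $j+in$
otherwise. This is non-zero, because $|j|<n$ and because $j\neq0$ when $i=i'$.
Take $\gamma=\theta\delta\theta^{-1}$.
\end{proof}

The next proposition is the heart of the argument. We make two primitive
elements free of the subwords $a^{\pm2}$ and $b^{\pm2}$. Trees in which $a$
and $b$ are elliptic can then count their letters exactly, and these counts
are independent because they are independent modulo $2$.

\begin{prop}\label{P.Parity}
Let $(B;a,b,c)$ be a frame, and let $y$ be either $b$ or $ca$. There are
$\gamma\in\Gamma$ and a frame $\ff$, with twistors conjugate to $a$ and $b$
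respectively, such that the matrix
$$\begin{pmatrix}
l_{P_\ff}(\gamma(a))&l_{P_\ff}(\gamma(y))\\
l_{Q_\ff}(\gamma(a))&l_{Q_\ff}(\gamma(y))
\end{pmatrix}$$
is invertible and has positive entries.
\end{prop}

\begin{proof}
By Lemma \ref{L.Move}, choose $\delta\in\Gamma$ with $|\delta(c)|_b>0$. Let
$h_k$ send $a$ to $c^ka$ and $b$ to $c^{2k}b$, and fix the other letters. We
will take $\gamma=h_k\delta h_k^{-1}$ with $k$ large.

Let $x$ be $a$ or $y$, and let $w_k$ be the cyclic word of
$\delta h_k^{-1}(x)$. The element $h_k^{-1}(x)$ is one of $c^{-k}a$,
$c^{-2k}b$ and $c^{1-k}a$. By \eqref{E.Power}, $\frac1k\eta_{w_k}$ converges
to a positive multiple of $\eta_{\delta(c)}$. So $w_k$ involves $b$ for large
$k$. Also, $c^n$ has weight zero in $\eta_{\delta(c)}$ for
$n=|\delta(c)|_B$, while a subword $c^{\pm k}$ of $w_k$ would give
$(c^n;\eta_{w_k})\geq k-n$. So for large $k$ every $c$-syllable of $w_k$ has
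length less than $k$.

Now apply $h_k$ to $w_k$. Consider an occurrence of the letter $a$ or $b$,
with positive exponent. Let $c^j$ be the maximal, possibly trivial, power of
$c$ just before it, and let $z$ be the letter before that. The exponent $j$ is
replaced by the following number:
$$\begin{array}{c|ccc}
 &z=a^{-1}&z=b^{-1}&\text{other }z\\ \hline
\text{before }a&j&j-k&j+k\\
\text{before }b&j+k&j&j+2k
\end{array}$$
None of these is zero, since $|j|<k$ and since $w_k$ is cyclically reduced.
The powers of $c$ that follow $a^{-1}$ or $b^{-1}$ behave symmetrically, and
nothing else changes. Therefore the cyclic word of $\gamma(x)$ involves both
$b$ and $c$, and all of its $a$-syllables and $b$-syllables have length one.
In particular
$$l_{Z_a}(\gamma(x))=2|\gamma(x)|_a,\qquad
l_{Z_b}(\gamma(x))=2|\gamma(x)|_b.$$
Fix $k$ large enough for both choices of $x$.

For $d\in B$ put $v_d=(|\gamma(a)|_d,|\gamma(y)|_d)$. The vectors $v_b$ and
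$v_c$ have positive entries. Modulo $2$, the two columns of the matrix with
rows $v_d$ are the classes of $\gamma(a)$ and $\gamma(y)$ in $H_1(\FN;\Z/2)$.
These are linearly independent, because $\{a,y\}$ is a partial basis. So some
$2\times2$ minor is odd, and the vectors $v_d$ span $\R^2$.

Suppose first that $v_d$ and $v_b$ are independent for some
$d\in B\ssm\{a,b\}$. By Lemma \ref{L.Frames}, the pair $(E_d+2Z_b,E_d+Z_b)$
lies in $\T(a,b)$. Evaluated on $\gamma(a)$ and $\gamma(y)$, it gives the rows
$v_d+4v_b$ and $v_d+2v_b$. If there is no such $d$, then $v_c$ is a positive
multiple of $v_b$, and $v_a$ is independent of it. The pair
$(E_c,E_c+Z_a)\in\T(a,b)$ then gives the rows $v_c$ and $v_c+2v_a$. In both
cases the rows are positive and independent. These are open conditions, so
they also hold for some pair $(P_\ff,Q_\ff)$ as in the definition of
$\T(a,b)$.
\end{proof}

\begin{cor}\label{C.Matrix}
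For every frame $(B;a,b,c)$ there is $\gamma\in\Gamma$ such that
$$M=\begin{pmatrix}
l_P(\gamma(a))&l_P(\gamma(b))\\
l_Q(\gamma(a))&l_Q(\gamma(b))
\end{pmatrix}$$
is invertible and has positive entries.
\end{cor}

\begin{proof}
Proposition \ref{P.Parity} with $y=b$ gives such an element $\gamma$ for one
frame $\ff$. Any other frame has the form $\phi^{-1}\ff$, and for it
$\phi^{-1}\gamma\phi\in\Gamma$ gives the same matrix.
\end{proof}

\section{The Factor Theorems}

It suffices to prove Theorems \ref{T.Main} and \ref{T.Common} when $\Gamma$ is
itself an infinite normal subgroup, and we assume this in the proofs.

\subsection{Collapsing Segments}

Identify the projectivization of the quadrant $\R_{\geq0}^2$ with $[0,\infty]$
by $[v]=v_1/v_2$. For $s>0$ let $\Sigma_s=\mathrm{diag}(s,1)$.

\begin{lemma}\label{L.Interval}
Let $M$ be an invertible $2\times2$ matrix with positive entries, and let
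$v,w\in\R_{\geq0}^2$ be independent. A closed equivalence relation on
$[0,\infty]$ that relates $[\Sigma_sM\Sigma_sv]$ to $[\Sigma_sM\Sigma_sw]$ for
every $s>0$ has only one class.
\end{lemma}

\begin{proof}
Put $f_v(s)=[\Sigma_sM\Sigma_sv]=s\,[M\Sigma_sv]$, and define $f_w$ in the
same way. Since $M$ is positive, $[M\Sigma_sv]$ and $[M\Sigma_sw]$ stay in a
compact subinterval of $(0,\infty)$. So $f_v$ and $f_w$ are continuous maps
onto $(0,\infty)$. They never agree, so we may assume $f_v<f_w$. Thus each
point of $(0,\infty)$ is related to a larger point. Its class is compact, so
the maximum of that class must be $\infty$. Hence $(0,\infty]$ lies in one
class, and so does its closure.
\end{proof}

\begin{prop}\label{P.Segment}
Let $\ff=(B;a,b,c)$ be a frame.
\begin{enumerate}
\item[(i)] Let $\sim$ be a closed $\Gamma$-invariant equivalence relation on
$\CVb$. If $[T]\sim[T']$ and $\{a,b\}$ separates $T$ and $T'$, then
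$[P]\sim[Q]$.
\item[(ii)] Let $\sim$ be a closed $\Gamma$-invariant equivalence relation on
$\PC$. If $[\mu]\sim[\nu]$ and $\ff$ separates $\mu$ and $\nu$, then
$[\eta_a]\sim[\eta_b]$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\gamma$ and $M$ from Corollary \ref{C.Matrix}. Given $s>0$, put
$$D_k=D_{\lfloor sk\rfloor,k},\qquad \gamma_k=D_k\gamma D_k^{-1}\in\Gamma.$$
Let $\lambda$ be any current. Apply Proposition \ref{P.Limit} first to
$D_k^{-1}$ and $\lambda$, and then to $D_k$ and the convergent sequence
$\gamma(\frac1kD_k^{-1}\lambda)$. This gives
\begin{equation}\label{E.Curr}
\frac1{k^2}\,\gamma_k\lambda\ \to\
\begin{pmatrix}\eta_a&\eta_b\end{pmatrix}\Sigma_sM\Sigma_s
\begin{pmatrix}\la P,\lambda\ra\\ \la Q,\lambda\ra\end{pmatrix}.
\end{equation}
Pairing with any $S\in\cvb$ and letting $\lambda$ run over the counting
currents, we get
\begin{equation}\label{E.Tree}
\frac1{k^2}\,S\gamma_k\ \to\
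\begin{pmatrix}l_S(a)&l_S(b)\end{pmatrix}\Sigma_sM\Sigma_s
\begin{pmatrix}P\\ Q\end{pmatrix}.
\end{equation}

In case (ii), the limits \eqref{E.Curr} for $\mu$ and $\nu$ are non-zero.
Their projective classes are related, since $\sim$ is closed and invariant.
Pull $\sim$ back to $[0,\infty]$ by the continuous map
$[v]\mapsto[v_1\eta_a+v_2\eta_b]$ and apply Lemma \ref{L.Interval}. In case
(i), argue in the same way with \eqref{E.Tree}, the map
$[v]\mapsto[v_1P+v_2Q]$, and the transpose of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Main}]
(i) Suppose that $\sim$ is not contained in primitive equivalence. Let
$\mathcal G$ be the set of partial bases $\{a,b\}$ that separate some pair of
related trees. It is non-empty by Proposition \ref{P.SepTrees}. If
$\{a,b\}\in\mathcal G$, then by Proposition \ref{P.Segment}(i) we have
$[P_\ff]\sim[Q_\ff]$ for every frame $\ff$ with twistors conjugate to $a$ and
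$b$. So the two trees of every pair in $\T(a,b)$ are related.

Let $\{a,b\}\in\mathcal G$, and let $\{a,b,z\}$ be a partial basis. Apply
Proposition \ref{P.Parity} with $c=za^{-1}$ and $y=ca=z$. The resulting trees
$P_\ff\gamma$ and $Q_\ff\gamma$ are related and are separated by $\{a,z\}$.
Thus $\{a,z\}\in\mathcal G$, and by Lemma \ref{L.Spread} the set $\mathcal G$
contains all two-element partial bases.

Lemma \ref{L.Frames}(ii) now gives $[E_c]\sim[E_c+rZ_b]$ for every basis, all
distinct letters $b,c$, and all $r\geq1$. Letting $r\to\infty$, we obtain
$[E_c]\sim[Z_b]$. Given letters $c$ and $d$, choose a third letter $b$; then
$[E_c]\sim[Z_b]\sim[E_d]$. Bases that differ by a Nielsen move have some tree
$E_x$ in common. Hence all the points $[E_x^B]$ lie in one class, and this
class contains their closure $\Mt$.

(ii) Suppose that $\sim$ is not contained in translation equivalence. Let
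$\mathcal G$ be the set of partial bases $\{x,y\}$ with
$[\eta_x]\sim[\eta_y]$. It is non-empty by Propositions \ref{P.SepCurr} and
\ref{P.Segment}(ii). Let $\{x,y\}\in\mathcal G$, and let $\{x,y,z\}$ be a
partial basis. Apply Proposition \ref{P.Parity} with $a=x$, $b=z$ and
$c=yx^{-1}$, so that $y=ca$. The resulting frame separates the related
currents $\gamma\eta_x$ and $\gamma\eta_y$, and its twistors are conjugate to
$x$ and $z$. So $\{x,z\}\in\mathcal G$ by Proposition \ref{P.Segment}(ii). By
Lemma \ref{L.Spread}, the counting currents of the elements of any one basis
are related. Using Nielsen moves, we see that those of all primitive elements
lie in one class, and this class contains $\Mc$.
\end{proof}

\subsection{Common Quotients}

\begin{prop}\label{P.Product}
Let $J\subseteq\CVb\times\PC$ be non-empty, closed, and invariant under the
diagonal action of $\Gamma$. There are a basis $B$ and a letter $c\in B$ such
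that $([E_c],[\eta_a])\in J$ for every $a\in B\ssm\{c\}$.
\end{prop}

\begin{proof}
Let $([T],[\mu])\in J$. Some primitive element $x$ has $l_T(x)>0$. Extend it
to a basis and replace each other letter $y$ by $yx^n$, with $n$ large. By
\eqref{E.Power} we obtain a basis $B$ all of whose letters have positive
length in $T$. Choose $c\in B$ with $\la E_c,\mu\ra>0$.

Let $a\in B\ssm\{c\}$. Lemma \ref{L.Move} gives $\gamma\in\Gamma$ with
$|\gamma^{\pm1}(a)|_c>0$. Lemma \ref{L.Frames}(i) gives frames $\ff_m$ with
first twistor $a$ such that $P_m=P_{\ff_m}\to E_c$. For large $m$ the numbers
$\la P_m,\mu\ra$ and $l_{P_m}(\gamma^{\pm1}(a))$ are positive. Fix such an
$m$, and use the twists of $\ff_m$ to form
$\gamma_k=D_{k,0}\,\gamma\,D_{k,0}^{-1}\in\Gamma$. As in \eqref{E.Curr} and
\eqref{E.Tree},
\begin{align*}
k^{-2}\,\gamma_k\mu&\to\la P_m,\mu\ra\,l_{P_m}(\gamma(a))\,\eta_a,\\
k^{-2}\,T\gamma_k^{-1}&\to l_T(a)\,l_{P_m}(\gamma^{-1}(a))\,P_m.
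\end{align*}
So $([P_m],[\eta_a])\in J$. Now let $m\to\infty$.
\end{proof}

\begin{remark}\label{R.Minimal}
Taking $J=X\times\PC$, we see that every non-empty closed $\Gamma$-invariant
set $X\subseteq\CVb$ contains some $[E_c]$. In particular $\Mt$ is the unique
minimal set of $\Out$. The set $X$ also contains $[E_c\gamma]$, where
$|\gamma(a)|_c>0$ for a letter $a\neq c$. The trees $E_c$ and $E_c\gamma$ are
not primitive-equivalent, since $a$ is elliptic in only one of them.
Similarly, every non-empty closed $\Gamma$-invariant subset of $\PC$ contains
$[\eta_a]$ and $[\eta_b]$ for some partial basis $\{a,b\}$. These are not
translation-equivalent, as one sees by replacing $a$ with $ab$ in a basis.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T.Common}]
Having the same image under $f$ is a closed invariant equivalence relation on
$X$, and we extend it to $\CVb$ by adding the diagonal. We do the same for
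$f'$.

Apply Proposition \ref{P.Product} to
$J=\{(\xi,\xi')\in X\times X'\mid f(\xi)=f'(\xi')\}$. We find distinct
letters $a,b,c$ of a basis such that $f[E_c]$, $f'[\eta_a]$ and $f'[\eta_b]$
are the same point $y_0$. By Theorem \ref{T.Main}(ii),
$\Mc\subseteq f'^{-1}(y_0)$, so $\Gamma$ fixes $y_0$. Then $f^{-1}(y_0)$ is
closed and invariant. By Remark \ref{R.Minimal} it contains two trees that are
not primitive-equivalent. By Theorem \ref{T.Main}(i), $\Mt$ lies in the class
of $[E_c]$, which is $f^{-1}(y_0)$.
\end{proof}

\subsection{Consequences}

Below, $\Gamma$ is any subgroup as in Theorem \ref{T.Main}. A \emph{factor} of
a compact $\Gamma$-space is its image under a continuous equivariant map to a
Hausdorff $\Gamma$-space. The space is \emph{prime} if every such map is
constant or injective.

\begin{cor}\label{C.Smallest}
The horofunction compactification of $\CV$ has no $\Gamma$-fixed point, and it
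is a factor of every factor of $\CVb$ without a $\Gamma$-fixed point. The
image of $\Mt$ in it is prime, and is a factor of every factor of $\Mt$ other
than a point. The same statements hold for $\PC$, $\Mc$ and their quotients by
translation equivalence.
\end{cor}

\begin{proof}
By \cite{Hor2}, the horofunction compactification is the quotient of $\CVb$ by
primitive equivalence. A fixed point of it would be a closed invariant
equivalence class, contrary to Remark \ref{R.Minimal}. A factor of $\CVb$
without a fixed point does not collapse $\Mt$, so by Theorem \ref{T.Main} its
fibers lie in primitive equivalence classes. The same holds for a factor of
$\Mt$ other than a point, after extending its relation by the diagonal.
Applying this to the factors of the image of $\Mt$ shows that this image is
prime. The argument for currents is identical.
\end{proof}

The next corollary contains the non-existence of continuous equivariant maps
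$\partial\CV\to\PC$ in ranks $3$ and $4$.

\begin{cor}
There is no continuous $\Gamma$-equivariant map from a non-empty closed
invariant subset of $\CVb$ to $\PC$, or from a non-empty closed invariant
subset of $\PC$ to $\CVb$.
\end{cor}

\begin{proof}
Apply Theorem \ref{T.Common} with one of $f,f'$ equal to the identity.
\end{proof}

Bridson and Vogtmann ask for an equivariant compactification of the spine of
Outer space in which, among other things, translates of a compact set become
small near the boundary \cite[Section 2.1]{BV}. Smallness cannot be achieved
by collapsing the Culler--Morgan closure of the spine, unless all of $\Mt$ is
collapsed.

\begin{cor}
Let $X\subseteq\CVb$ be the closure of the spine, and let $f:X\to Y$ be a
continuous $\Gamma$-equivariant map to a Hausdorff space. Suppose that
$f(\lim[T\phi_k])=f(\lim[T'\phi_k])$ whenever $T,T'$ are Cayley trees, the
$\phi_k\in\Out$ are distinct, and both limits exist. Then $f$ is constant on
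$\Mt$.
\end{cor}

\begin{proof}
Fix a frame $(B;a,b,c)$, and form $B'$ by replacing $b$ with $ba^{-1}$. By
Propositions \ref{P.Pairing} and \ref{P.Limit},
$\frac1kT_BD_{k,k}\to P+Q$ and $\frac1kT_{B'}D_{k,k}\to P+2Q$. These trees are
not primitive-equivalent, by Corollary \ref{C.Matrix}. Apply Theorem
\ref{T.Main}(i).
\end{proof}

\begin{remark}\label{R.Sharp}
The minimal sets themselves are not prime. Let $u\in A=\la B\ssm\{c\}\ra$ be
an element that is not a proper power and lies in no proper free factor of
$A$. Folding an edge of $E_c$ at the vertex fixed by $A$ with its translate by
$u$ gives a different tree that is primitive-equivalent to $E_c$
\cite{Hor1,Hor2}. This is the tree of a Dehn twist with twistor $u$, so it
lies in $\Mt$ by the parabolic orbits theorem of \cite{CL}. For currents, the
word $aba^2b^2$ and its reverse have the same cyclic length in every basis
\cite{KLSS}. Their counting currents are projectively distinct. Both lie in
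$\Mc$, since $\eta_w=\lim\frac1n\eta_{cw^n}$ for every non-trivial $w\in A$.
\end{remark}

\end{document}
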